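\documentclass[12pt]{article}

\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\Mod{{\rm Mod}}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\tp{{\rm tp}}
\def\stp{{\rm stp}}
\def\acl{{\rm acl}}
\def\C{{\mathfrak C}}
\def\K{{\cal K}}
\def\phi{\varphi}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\res}{\mathord{\restriction}}

\title{Strictly stable theories are Borel complete\\ after naming finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every countable, complete theory that is stable but not superstable becomes Borel complete once countably many finite sets of pairs are named. The same is true of every unstable theory with a stationary independence relation. For an $\omega$-categorical theory of either kind, or a superstable one, this gives a dichotomy: all expansions by finite relations are smooth if the theory is superstable, and some such expansion is Borel complete if it is not. We also show that naming elements in place of finite sets does not suffice.
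\end{abstract}

\section{Introduction}

Friedman and Stanley \cite{FS} compare countable theories by how hard it is to classify their countable models. Write $\Mod(T)$ for the space of models of $T$ with universe $\omega$. A {\em Borel reduction} of one equivalence relation to another is a Borel map that preserves both equivalence and inequivalence. A theory $T$ is {\em Borel complete} if isomorphism of countable graphs Borel reduces to isomorphism on $\Mod(T)$, in which case so does isomorphism for every other countable theory. At the opposite extreme, $T$ is {\em smooth} if isomorphism on $\Mod(T)$ Borel reduces to equality of reals.

By Shelah's work \cite{Sh}, an unsuperstable theory has the largest possible number of models in every uncountable cardinal. It is natural to ask whether unsuperstability also produces the largest possible complexity among countable models. The general results on countable models have concerned other dividing lines. Marker \cite{Marker} showed that equality of countable sets of reals reduces to every theory that is not small. Laskowski and Shelah \cite{LSh} showed that $\omega$-stable theories that have eni-DOP or are eni-deep are Borel complete. Among {\em strictly stable} theories, that is, stable theories that are not superstable, Borel completeness is known for particular examples, such as infinitely splitting, refining equivalence relations \cite{URL} and certain theories of modules \cite{LUmod}.

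There is a real obstacle. Consider a vector space over ${\mathbb F}_2$ with a descending sequence of named subspaces, each of infinite codimension in the one before. Its theory is strictly stable, yet it has only countably many countable models. We will see in Proposition~\ref{filtered} that isomorphism stays Borel no matter which constants are added.

Laskowski and Ulrich obtain Borel completeness in great generality by changing the language. In \cite{LU} they prove that if $T$ is not $\omega$-stable, then the elementary diagram of some countable model has a Borel complete reduct. That reduct retains only a family of equivalence relations, so its models need not be models of $T$. In \cite{LUexp} they prove that every theory with an infinite model has a Borel complete expansion, so unrestricted expansions detect no dividing line. We keep all of $T$ and add only finite sets.

Throughout, $T$ is a complete theory with infinite models in a countable language $L$, and $\C$ is a monster model of $T$.

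\begin{Definition}\label{finrel}{\em
An {\em expansion of $T$ by finite relations} is a theory $T^*=Th(\C,O_i)_{i\in\omega}$, where each $O_i$ is a finite subset of some $\C^{k_i}$.}
\end{Definition}

Each $O_i$ is definable with parameters, so $T^*$ lies between $T$ and the elementary diagram of a countable model. Passing to $T^*$ amounts to naming the codes of the sets $O_i$ by constants in $T^{eq}$.

Our main result, Theorem~\ref{main}, is that {\em every strictly stable theory has a Borel complete expansion by finite binary relations}, and that the same holds for every unstable theory with a stationary independence relation. For strictly stable theories of fields, ordinary constants suffice (Corollary~\ref{fields}). Among $\omega$-categorical theories that are stable or have such an independence relation, superstability is exactly the dividing line (Corollary~\ref{dichotomy}).

The proof joins two known ideas. The first is the tree of copies of a forking chain, which is basic to Shelah's non-structure theory \cite{Sh}. The second is that a product of larger and larger finite symmetric groups can code graphs. This appears in the theory TK of Ulrich, Rast and Laskowski \cite{URL} and in Theorem~2.1 of \cite{LU}, and it is developed further in \cite{LUfin}. Our Lemma~\ref{coding} is a variant of the coding in \cite{LU}. What is new is a construction, inside an arbitrary theory of the above kinds, of countable models that realize exactly a prescribed set of branches of the tree and that depend equivariantly on that set.

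\section{An engine for Borel complete expansions}

In this section we isolate a configuration that yields a Borel complete expansion. No stability is assumed.

A {\em global type} is a complete type over $\C$, here in countably many variables. It is {\em $B$-invariant} if it is fixed by $\Aut(\C/B)$. Suppose $P$ is $B$-invariant and $Q$ is $B'$-invariant, with $B,B'$ countable. We say $P$ and $Q$ {\em commute} if $P(x)\otimes Q(y)=Q(y)\otimes P(x)$. This means that for every countable $E\supseteq B\cup B'$,
$$\hbox{if $c\models Q|E$ and $a\models P|Ec$, then $c\models Q|Ea$.}$$

\begin{Definition}\label{chain}{\em
A {\em symmetric chain} consists of countable (possibly finite) sets $B_0\subseteq B_1\subseteq\dots$, each with a fixed enumeration, global types $P_n$ for $n\in\omega$, and an element $b$, such that:
\begin{enumerate}
\item $P_n$ is a $B_n$-invariant extension of $\tp(B_{n+1}/B_n)$;
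\item for all $m,n$, every conjugate of $P_m$ commutes with every conjugate of $P_n$;
\item for every $n$, $B_{n+1}$ does not realize $P_n|B_nb$.
\end{enumerate}}
\end{Definition}

\begin{Theorem}\label{engine}
If $T$ has a symmetric chain, then $T$ has a Borel complete expansion $T^*$ by finite binary relations. Moreover, elementary embeddability on $\Mod(T^*)$ is a complete analytic quasi-order.
\end{Theorem}

\begin{proof}
Fix a symmetric chain. We first describe a tree and a group acting on it. Put $I_n=\{0,\dots,n+1\}$ and $X=\prod_{n\in\omega}I_n$. Let $\Lambda$ be the tree of finite initial segments of members of $X$, and let $G=\Aut(\Lambda)$, which also acts on $X$. Inside $G$ is the group
$$K=\Big\{(g_n)_{n\in\omega}\in\prod_{n\in\omega}\Sym(I_n): g_0=id\Big\},$$
acting coordinatewise. Given a graph $R$ on $\omega$, let $W(R)$ be the countable set of all $f\in X$ such that either
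\begin{itemize}
\item $f(0)=0$ and $f$ is eventually constant; or
\item $f(0)=1$ and, for some $(i,j)\in R$, we have $f(n)=i$ for all large even $n$ and $f(n)=j$ for all large odd $n$.
\end{itemize}

\begin{Lemma}\label{coding}
Graphs $R,R'$ on $\omega$ are isomorphic if and only if $gW(R)=W(R')$ for some $g\in K$. There is an injective homomorphism from $R$ to $R'$ if and only if $gW(R)\subseteq W(R')$ for some $g\in K$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be an injective homomorphism from $R$ to $R'$. For $n\ge1$ choose $g_n\in\Sym(I_n)$ with $g_n(i)=\sigma(i)$ whenever $i$ and $\sigma(i)$ both lie in $I_n$. For each $i$ we have $g_n(i)=\sigma(i)$ for all large $n$, so $gW(R)\subseteq W(R')$. If $\sigma$ is an isomorphism, then $g^{-1}$ is related to $\sigma^{-1}$ in the same way, and equality holds.

Conversely, suppose $gW(R)\subseteq W(R')$. Apply $g$ to a sequence that begins with $0$ and is eventually $i$. The result begins with $0$, so $g_n(i)$ has an eventual value $\sigma(i)$. The map $\sigma$ is injective because each $g_n$ is. Applying $g$ to the sequences that begin with $1$ shows that $\sigma$ sends edges to edges. If $gW(R)=W(R')$, then $g^{-1}$ gives a homomorphism inverse to $\sigma$.
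\end{proof}

Next we place a copy of the chain along every branch of $\Lambda$. A {\em subtree} is a nonempty subset of $\Lambda$ closed under initial segments. For a node $\nu\ne\emptyset$, let $\nu^-$ be its predecessor, and let $\Lambda(\nu)$ be the subtree of nodes that do not extend $\nu$. In particular, $\nu\notin\Lambda(\nu)$.

We consider families of tuples $B_\eta$ with $B_\eta\equiv B_{|\eta|}$. Given such a family, put $A_u=\bigcup_{\eta\in u}B_\eta$, and let $P_\eta$ be the image of $P_{|\eta|}$ under an automorphism sending $B_{|\eta|}$ to $B_\eta$. By invariance, $P_\eta$ does not depend on the automorphism. Note that if $|\eta|=n$ and $B_\nu\models P_\eta|B_\eta$, then $B_\eta B_\nu\equiv B_nB_{n+1}$.

Suppose $u$ is a subtree and $E\supseteq A_u$ is countable. Call $(B_\nu)_{\nu\notin u}$ {\em generic over $E$} if
$$B_\nu\models P_{\nu^-}|(E\cup A_{\Lambda(\nu)})\qquad\hbox{for every $\nu\notin u$.}$$

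\begin{Lemma}\label{generic}
Given $(B_\eta)_{\eta\in u}$ and a countable $E\supseteq A_u$, there is a family $(B_\nu)_{\nu\notin u}$ generic over $E$. Any two such families have the same type over $E$.
\end{Lemma}

\begin{proof}
List $\Lambda\setminus u$ as $\nu_0,\nu_1,\dots$ in order of nondecreasing length. Every generic family satisfies
$$B_{\nu_i}\models P_{\nu_i^-}|EB_{\nu_0}\dots B_{\nu_{i-1}}\qquad\hbox{for all $i$.}\eqno(*)$$
Since $P_{\nu_i^-}$ is invariant over $B_{\nu_i^-}$, induction on $i$ shows that $(*)$ determines the type of the family over $E$. This proves uniqueness.

For existence, choose a family satisfying $(*)$ by recursion, and fix $\nu=\nu_i$. Let $\rho_0,\rho_1,\dots$ be the nodes of $\Lambda(\nu)$ listed after $\nu$, in their order. Put $E_0=EB_{\nu_0}\dots B_{\nu_{i-1}}$ and $E_{k+1}=E_kB_{\rho_k}$. Then $E_k$ contains $B_{\nu^-}$ and $B_{\rho_k^-}$. By $(*)$, $B_\nu\models P_{\nu^-}|E_0$ and $B_{\rho_k}\models P_{\rho_k^-}|E_kB_\nu$ for every $k$. As $P_{\nu^-}$ and $P_{\rho_k^-}$ commute, it follows inductively that $B_\nu\models P_{\nu^-}|E_k$ for every $k$. Finally, $\bigcup_kE_k=E\cup A_{\Lambda(\nu)}$.
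\end{proof}

{\em From now on, $B_\emptyset=B_0$, the family $(B_\nu)_{\nu\neq\emptyset}$ is a fixed family generic over $B_0$, and $A=A_\Lambda$.}

For $g\in G$, the family $(B_{g\nu})_{\nu\ne\emptyset}$ is also generic over $B_0$. By Lemma~\ref{generic}, the map $B_\eta\mapsto B_{g\eta}$ is therefore an elementary permutation of $A$. In this way $G$ acts on $A$ and on the types over $A$.

\begin{Definition}{\em
A finite tuple $e$, or its type over $A$, is {\em based on} a subtree $u$ if $(B_\nu)_{\nu\notin u}$ is generic over $A_ue$.}
\end{Definition}

The following facts are immediate. The empty tuple is based on every subtree. If $e$ is based on $u$, then $e$ is based on every larger subtree, and every finite tuple from $e\cup A_u$ is based on $u$. If a type $q$ is based on $u$ and $g\in G$, then $gq$ is based on $gu$.

\begin{Lemma}\label{extension}
Every complete type of a finite tuple over $A_u$ has exactly one extension to a complete type over $A$ that is based on $u$. If $e$ is based on $u$ and $c$ is any finite tuple, then there is $c'$ such that $ec'\equiv_{A_u}ec$ and $ec'$ is based on $u$.
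\end{Lemma}

\begin{proof}
Let $e$ realize the given type over $A_u$, and choose $(B'_\nu)_{\nu\notin u}$ generic over $A_ue$. Both this family and $(B_\nu)_{\nu\notin u}$ are generic over $A_u$. So some automorphism fixing $A_u$ sends the first to the second, and it sends $e$ to a tuple based on $u$.

Suppose $e\equiv_{A_u}e'$ and both are based on $u$. An automorphism that fixes $A_u$ and sends $e$ to $e'$ takes $(B_\nu)_{\nu\notin u}$ to a family generic over $A_ue'$. By Lemma~\ref{generic}, a second automorphism, fixing $A_ue'$, takes that family back to $(B_\nu)_{\nu\notin u}$. Hence $e\equiv_Ae'$.

For the last sentence, take the extension of $\tp(ec/A_u)$ that is based on $u$. By uniqueness, its restriction to the variables of $e$ is $\tp(e/A)$.
\end{proof}

For $f\in X$, let $u_f=\{f\res n:n\in\omega\}$. The sequences $(B_n)_{n\in\omega}$ and $(B_{f\res n})_{n\in\omega}$ have the same type. Let $p_f\in S(A_{u_f})$ be the corresponding copy of $\tp(b/\bigcup_nB_n)$, and let $\hat p_f$ be its extension to $A$ based on $u_f$. Then $gp_f=p_{gf}$ and $g\hat p_f=\hat p_{gf}$ for all $g\in G$.

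\begin{Lemma}\label{branch}
If $e$ is based on $u$ and realizes $p_f$, then $u_f\subseteq u$.
\end{Lemma}

\begin{proof}
Otherwise, $\nu=f\res(n+1)$ lies outside $u$ for some $n$. Then $B_\nu\models P_{\nu^-}|B_{\nu^-}e$. But $B_{\nu^-}B_\nu e\equiv B_nB_{n+1}b$, which contradicts Definition~\ref{chain}(3).
\end{proof}

A countable model can realize only countably many of the types based on a subtree, so we must select some of them. The point of the next lemma is that the selection can be made equivariantly.

Call a subtree {\em thin} if it is the union of a finite subtree and finitely many sets $u_f$. We refer to these $f$ as its {\em branches}. A thin subtree has only finitely many automorphisms and only countably many subtrees.

\begin{Lemma}\label{families}
To each thin $u$ one can assign a countable set $\K(u)$ of types of finite tuples over $A$, all based on $u$, so that the following hold.
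\begin{enumerate}
\item $g\K(u)=\K(gu)$ for all $g\in G$, and $\K(u)\subseteq\K(v)$ whenever $u\subseteq v$.
\item $\K(u)$ contains the type of the empty tuple, and it contains $\hat p_f$ for each branch $f$ of $u$.
\item If $\tp(e/A)\in\K(u)$, then $\tp(e'/A)\in\K(u)$ for every finite tuple $e'$ from $e\cup A_u$.
\item If $\tp(e/A)\in\K(u)$ and $\C\models\exists y\,\theta(e,y)$, where $\theta$ is an $L$-formula, then there is $c$ with $\C\models\theta(e,c)$ and $\tp(ec/A)\in\K(u)$.
\item If $\tp(ec/A)\in\K(u)$ and $q(x,y)\in\K(u)$ extends $\tp(e/A)$, then there is $d$ with $ed\models q$ and $\tp(ecd/A)\in\K(u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each instance of (3), (4) or (5) for types based on $u$ has a solution based on $u$. This is clear for (3), and for (4) it follows from Lemma~\ref{extension}. For (5), choose $d_0$ with $ed_0\models q$. By Lemma~\ref{extension} there is $d$ such that $ecd\equiv_{A_u}ecd_0$ and $ecd$ is based on $u$. Then $ed$ is based on $u$ and realizes $q|A_u$, so it realizes $q$.

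We define countable sets $\K_i(u)$ of types based on $u$, with $g\K_i(u)=\K_i(gu)$ for all $g\in G$. Let $\K_0(u)$ consist of the types required by (2). Given $\K_i$, choose one representative $u$ from each $G$-orbit of thin subtrees. For this $u$, choose a countable set $\K'(u)$ of types based on $u$ that contains $\K_i(w)$ for every subtree $w\subseteq u$, together with a solution to every instance of (3), (4) and (5) arising from $\K_i(u)$. For $v$ in the orbit of $u$, put
$$\K_{i+1}(v)=\bigcup\{g\K'(u):g\in G,\ gu=v\}.$$
This assignment is equivariant. If $q$ is based on $u$, then by Lemma~\ref{extension} the type $gq$ depends only on $q$ and $g\res u$. There are only finitely many isomorphisms from $u$ to $v$, so $\K_{i+1}(v)$ is countable. The sets $\K(u)=\bigcup_i\K_i(u)$ are as required.
\end{proof}

For a countable $W\subseteq X$, let $\Delta(W)$ be the union of the sets $\K(u)$, where $u$ ranges over the thin subtrees all of whose branches lie in $W$. These subtrees form a countable, directed family that covers $\Lambda$. So $\Delta(W)$ is countable and satisfies (3), (4) and (5), with $A$ in place of $A_u$. Moreover, $g\Delta(W)=\Delta(gW)$ for $g\in G$, and $W\subseteq W'$ implies $\Delta(W)\subseteq\Delta(W')$.

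\begin{Definition}{\em
A {\em $W$-model} is a countable $N\preceq\C$ containing $A$ such that:
\begin{enumerate}[(a)]
\item $\tp(e/A)\in\Delta(W)$ for every finite tuple $e$ from $N$; and
\item if $e$ is a finite (possibly empty) tuple from $N$ and $q(x,y)\in\Delta(W)$ extends $\tp(e/A)$, then $q(e,y)$ is realized in $N$.
\end{enumerate}}
\end{Definition}

\begin{Lemma}\label{models}
Let $W\subseteq X$ be countable. There is a $W$-model, and it is unique up to isomorphism over $A$. It realizes $p_f$ if and only if $f\in W$. If $W\subseteq W'$, then it embeds elementarily over $A$ into any $W'$-model.
\end{Lemma}

\begin{proof}
We build an increasing sequence of types $q_0\subseteq q_1\subseteq\dots$ in $\Delta(W)$, in longer and longer initial segments of the variables $x_0,x_1,\dots$, starting with the type of the empty tuple. There are three kinds of tasks:
\begin{itemize}
\item add a variable equal to a given element of $A$;
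\item add a witness to a given existential formula in the current type;
\item add a realization of a given $q(x,y)\in\Delta(W)$ over a given tuple $x$ of the current variables, if $q$ agrees with the current type on $x$.
\end{itemize}
By (3), (4) and (5), each task can be carried out within $\Delta(W)$. There are countably many tasks, and we attend to each infinitely often. Let $N$ be the set enumerated by a realization of $\bigcup_iq_i$. Then $A\subseteq N$, and $N\preceq\C$ by the Tarski--Vaught test. Clause (a) follows from (3), and (b) holds by construction.

Uniqueness follows from (a) and (b) by a back-and-forth argument, and half of that argument gives the embedding. If $f\in W$, then $\hat p_f\in\Delta(W)$, so $N$ realizes $p_f$. If $e\in N$ realizes $p_f$, then $e$ is based on a thin $u$ with all branches in $W$. By Lemma~\ref{branch}, $f$ is one of these branches.
\end{proof}

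We can now define the expansion. The group $K$ has countably many orbits on $A^2$, and each is finite. Let $L^*$ be $L$ together with a relation symbol for each of these orbits, and let $T^*$ be the theory of the resulting expansion of $\C$. The new relations are definable over $A$. Hence every $N\preceq\C$ containing $A$ expands to a model $N^*$ of $T^*$. For the same reason, an $L$-elementary embedding between two such models whose restriction to $A$ is induced by an element of $K$ is $L^*$-elementary. The next lemma is the converse.

\begin{Lemma}\label{rigid}
If $N,N'\preceq\C$ contain $A$ and $j:N^*\to(N')^*$ is an embedding, then $j\res A$ is induced by some $\gamma\in K$.
\end{Lemma}

\begin{proof}
The type $P_n$ is not realized in $\C$. Indeed, a realization would be fixed by $\Aut(\C/B_n)$ and conjugate to $B_{n+1}$ over $B_n$. It would thus equal $B_{n+1}$, contradicting Definition~\ref{chain}(3). So some variable $x$ of $P_n$ has $(x\ne c)\in P_n$ for all $c\in\C$. For $|\nu|=n+1$, let $a_\nu$ be the corresponding coordinate of $B_\nu$. By genericity, distinct nodes of the same length have distinct $a_\nu$. Also $ga_\nu=a_{g\nu}$ for $g\in G$.

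Since $j$ preserves the new relations, it agrees on each pair from $A$ with some element of $K$. So for each $\nu\neq\emptyset$ there is a unique node $\pi\nu$ of the same length with $j(a_\nu)=a_{\pi\nu}$. Moreover, for any nonempty nodes $\nu,\rho$ there is $g\in K$ with $\pi\nu=g\nu$ and $\pi\rho=g\rho$. It follows that $(\pi\nu)(0)=\nu(0)$ and that, for $n<|\nu|,|\rho|$,
$$\nu(n)=\rho(n)\quad\hbox{if and only if}\quad(\pi\nu)(n)=(\pi\rho)(n).$$
Thus there is a single $\gamma\in K$ with $\pi\nu=\gamma\nu$ for all $\nu\neq\emptyset$.

Finally, any $a\in A$ lies in $B_\nu$ for some $\nu\ne\emptyset$. Choose $g\in K$ agreeing with $j$ on $(a_\nu,a)$. Then $g\nu=\gamma\nu$, so $j(a)=ga=\gamma a$.
\end{proof}

Let $N$ be a $W$-model and $N'$ a $W'$-model. Suppose $j:N^*\to(N')^*$ is elementary, and let $\gamma$ be given by Lemma~\ref{rigid}. If $c\in N$ realizes $p_f$, then $j(c)$ realizes $p_{\gamma f}$. So $\gamma W\subseteq W'$ by Lemma~\ref{models}. If $j$ is an isomorphism, the same reasoning applied to $j^{-1}$ gives $\gamma W=W'$.

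Conversely, suppose $g\in K$ and $gW\subseteq W'$. Extend the action of $g$ on $A$ to some $\sigma\in\Aut(\C)$. Since $g\Delta(W)=\Delta(gW)$, the image $\sigma N$ is a $gW$-model. By Lemma~\ref{models} it embeds elementarily into $N'$ over $A$, and it is isomorphic to $N'$ over $A$ if $gW=W'$. Composing with $\sigma$ gives an elementary embedding of $N^*$ into $(N')^*$ in the first case, and an isomorphism in the second.

For a graph $R$, let $N_R$ be a $W(R)$-model. By Lemma~\ref{coding}, $N_R^*\cong N_{R'}^*$ if and only if $R\cong R'$. Likewise, $N_R^*$ embeds elementarily into $N_{R'}^*$ if and only if there is an injective homomorphism from $R$ to $R'$.

It remains to choose $N_R^*\in\Mod(T^*)$ in a Borel way. All of the sets $\Delta(W(R))$ lie in one countable set $\Delta$, the one belonging to the complete graph. For each $q\in\Delta$, the condition $q\in\Delta(W(R))$ is Borel in $R$. Fix an enumeration of $\Delta$ and a schedule of all tasks involving $\Delta$. Run the construction of Lemma~\ref{models}, skipping the tasks that do not apply and always taking the first suitable type in $\Delta(W(R))$. Each $q_i$ is then a Borel function of $R$. Their union determines the $L^*$-diagram of an enumeration of $N_R$. Deleting repetitions gives an element of $\Mod(T^*)$. So $T^*$ is Borel complete.

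Louveau and Rosendal \cite{LR} proved that embeddability among countable, connected, acyclic graphs is a complete analytic quasi-order. An injective homomorphism between such graphs is an embedding. So the same map proves the second assertion of the theorem.
\end{proof}

\begin{Remark}{\em
It matters that the elements of $A$ are not named individually. Over $A$, a $W$-model is classified by the countable set $W$, and isomorphism among these models is Borel. Naming only the orbits leaves the group $K$ acting.}
\end{Remark}

\section{Applications to unsuperstable theories}

We now find symmetric chains. In a stable theory they come from forking, which we denote by $\ind$.

\begin{Lemma}\label{stable}
Every strictly stable theory has a symmetric chain.
\end{Lemma}

\begin{proof}
As $T$ is not superstable, there are an element $b$ and finite sets $D_0\subseteq D_1\subseteq\dots$ such that $\tp(b/D_{n+1})$ forks over $D_n$ for every $n$. Put $D=\bigcup_nD_n$ and $B_{-1}=\emptyset$. Recursively choose a countable model $B_n\supseteq B_{n-1}D_n$ that is independent from $Db$ over $B_{n-1}D_n$. By induction and transitivity, $B_n\ind_{D_n}Db$. If $b\ind_{B_n}B_{n+1}$ held, transitivity would give $b\ind_{D_n}D_{n+1}$. So $B_{n+1}$ forks with $b$ over $B_n$.

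Let $P_n$ be the global nonforking extension of $\tp(B_{n+1}/B_n)$. It is $B_n$-invariant because types over models are stationary, and Definition~\ref{chain}(3) holds by the preceding paragraph. In a stable theory, any two invariant global types commute.
\end{proof}

Many unstable theories also have a canonical, symmetric way of amalgamating types. The following notion is due to Tent and Ziegler \cite{TZ}, except that we allow some freedom in the choice of base sets.

\begin{Definition}\label{SIR}{\em
Fix an $\Aut(\C)$-invariant family of countable sets, called {\em bases}, and call a set {\em bounded} if it is contained in a base. Assume that finite sets are bounded and that the union of two bounded sets is bounded. A {\em stationary independence relation} is an $\Aut(\C)$-invariant relation $a\ind_Bc$, for bases $B$ and enumerated bounded sets $a,c$, satisfying:
\begin{itemize}
\item {\em Symmetry:} $a\ind_Bc$ implies $c\ind_Ba$.
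\item {\em Monotonicity:} $a\ind_Bc$ implies $a\ind_Bc'$ for all $c'\subseteq c$.
\item {\em Existence and stationarity:} for all $a,B,c$ there is $a'\equiv_Ba$ with $a'\ind_Bc$, and $\tp(a'/Bc)$ is the same for all such $a'$.
\item {\em Transitivity:} if $B\subseteq D$ are bases, $a\ind_BD$ and $a\ind_Dc$, then $a\ind_Bc$.
\end{itemize}}
\end{Definition}

For example, the bases may be the countable models, or the finite sets. If an $\omega$-categorical structure has a stationary independence relation in the sense of \cite{TZ}, then the relation is definable in each arity and so passes to $\C$. This covers the random graph, the Henson graphs, the generic partial order and the atomless Boolean algebra.

\begin{Lemma}\label{unstable}
Every unstable theory with a stationary independence relation has a symmetric chain.
\end{Lemma}

\begin{proof}
For bounded $a$ and a base $B$, let $P_{a/B}$ consist of the formulas $\phi(x,e)$ that hold of the tuples $a'\equiv_Ba$ with $a'\ind_Be$. By existence, stationarity and monotonicity, this is a $B$-invariant global extension of $\tp(a/B)$. For bounded $c$, a tuple $a'$ realizes $P_{a/B}|Bc$ if and only if $a'\equiv_Ba$ and $a'\ind_Bc$. The family of these types is closed under conjugation. By transitivity, if $B\subseteq D$ are bases and $a\ind_BD$, then $P_{a/D}=P_{a/B}$.

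Any two such types $P=P_{a/B}$ and $Q=P_{c/B'}$ commute. To see this, take any base $D\supseteq B\cup B'$, and choose $c'\models Q|D$ and $a'\models P|Dc'$. Then $P=P_{a'/D}$ and $Q=P_{c'/D}$. So $a'\ind_Dc'$, and symmetry gives $c'\models Q|Da'$. Thus $P\otimes Q$ and $Q\otimes P$ agree over $D$. Every finite set lies in such a $D$, so they are equal.

Let $\lambda=2^{\aleph_0}$. As $T$ is unstable, there is a set $E$ of size $\lambda$ with $|S_1(E)|>\lambda$. Since $\lambda^{\aleph_0}=\lambda$, we may enlarge $E$ in $\omega_1$ steps, keeping its size, so that every bounded subset of $E$ lies in a base contained in $E$. There are at most $\lambda$ types $P_{a/B}|E$ with $a$ a single element and $B\subseteq E$. Choose $b$ whose type over $E$ is not among them.

Start with any base $B_0\subseteq E$. Given a base $B_n\subseteq E$, the element $b$ does not realize $P_{b/B_n}|E$. So $b\ind_{B_n}e$ fails for some finite $e\subseteq E$. Choose a base $B_{n+1}\subseteq E$ containing $B_ne$. By monotonicity and symmetry, $B_{n+1}\ind_{B_n}b$ fails. Putting $P_n=P_{B_{n+1}/B_n}$ gives a symmetric chain.
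\end{proof}

Theorem~\ref{engine} and Lemmas~\ref{stable} and~\ref{unstable} together prove our main result.

\begin{Theorem}\label{main}
Suppose $T$ is a complete theory in a countable language that is not superstable, and that $T$ either is stable or has a stationary independence relation. Then $T$ has a Borel complete expansion $T^*$ by finite binary relations. Moreover, elementary embeddability on $\Mod(T^*)$ is a complete analytic quasi-order.
\end{Theorem}

For these theories, then, the Borel complete reduct of an elementary diagram given by Corollary~3.4 of \cite{LU} can be chosen to retain the whole of $L$. Equivalently, $T^{eq}$ has a Borel complete expansion by constants. When finite sets are coded in the home sort, no imaginaries are needed.

\begin{Corollary}\label{fields}
Every strictly stable theory of fields, possibly with additional structure in a countable language, has a Borel complete expansion by constants. An infinite, stable, pure field is algebraically closed if and only if its theory has no Borel complete expansion by constants.
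\end{Corollary}

\begin{proof}
In a field, a finite set $O$ of pairs is interdefinable with the tuple of coefficients of the polynomial $\prod_{(a,a')\in O}(Z-aX-a'Y)$. So the theory $T^*$ of Theorem~\ref{main} is interdefinable with an expansion by constants.

An infinite superstable field is algebraically closed \cite{CS}, so any other infinite stable field is strictly stable. An algebraically closed field with constants is strongly minimal, and its theory has only countably many countable models.
\end{proof}

\section{Observations about the hypotheses}

We first prove a converse to Theorem~\ref{main} for $\omega$-categorical theories. We use two classical theorems. An $\omega$-categorical superstable theory is $\omega$-stable \cite{Lachlan}. An $\omega$-categorical, $\omega$-stable theory has finite rank and is one-based, meaning that in $T^{eq}$ the canonical base of any $\stp(c/F)$ lies in $\acl(c)$; see \cite{CHL} and Chapter~2 of \cite{Pillay}.

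\begin{Proposition}\label{smooth}
If $T$ is $\omega$-categorical and superstable, then every expansion of $T$ by finite relations is smooth.
\end{Proposition}

\begin{proof}
Work in $\C^{eq}$, where $\ind$ denotes nonforking. Let $C$ be the set of codes of the new relations, and let $A=\acl(C)$. Every countable model of the expansion is isomorphic to the expansion of some $N\preceq\C$ with $A\subseteq N^{eq}$. Fix such an $N$.

\medskip
\noindent{\bf Claim.} If $e,e',c$ are finite tuples from $N^{eq}$ and $e\equiv_Ae'$, then there is $c'$ in $N^{eq}$ with $ec\equiv_Ae'c'$.

\begin{proof}
We use induction on $U(c/Ae)$. Put $E=\acl(Ae)$ and $E'=\acl(Ae')$. Let $h:E\to E'$ be an elementary bijection fixing $A$ and sending $e$ to $e'$. If $c\in E$, take $c'=h(c)$. Otherwise choose $F\supseteq E$ with $U(c/F)=U(c/E)-1$, and let $d$ be the canonical base of $\stp(c/F)$. Then $d\in\acl(c)\subseteq N^{eq}$ and $U(c/Ed)=U(c/E)-1$, so $U(d/E)=1$. If we can match $d$, then we can match $c$ by induction. So we may assume that $q=\tp(c/E)$ has $U$-rank one, and we must realize $h(q)$ in $N^{eq}$.

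Choose a finite $A_0\subseteq A$ with $ec\ind_{A_0}A$, and put $E_0=\acl(A_0e)$. Choose a finite $e_0$ with $A_0e\subseteq e_0\subseteq E_0$ such that $\tp(c/e_0)$ is stationary. By $\omega$-categoricity, its realizations form a definable set $D$. Every element of $D\setminus E$ realizes $q$. If $D\cap E=\emptyset$, then $q$ is isolated. Hence so is $h(q)$, and it is realized in $N^{eq}$.

Suppose instead that $c_0\in D\cap E$. Note that $c_0\notin E_0$. Let $a\in A$ be the canonical base of $\tp(c_0e/A)$. By one-basedness, $a\in\acl(c_0e)$. From $c_0e\ind_aA$ and $c_0\in\acl(Ae)$ we get $c_0\in\acl(ae)$. So $a$ and $c_0$ are interalgebraic over $E_0$. As $a\ind_{A_0}e$, it follows that $U(a/A_0)=1$.

Let $r$ be the nonforking extension of $\stp(a/A_0)$ to $A$. The nonforking extension of $\tp(c_0a/E_0)$ to $E$ shows that each realization of $q$ is interalgebraic over $E$ with a realization of $r|E$, and conversely. So $N^{eq}$ realizes $q$ if and only if it realizes $r|E$. Applying $h$, it realizes $h(q)$ if and only if it realizes $r|E'$.

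Let $Y$ be the set of realizations of $r$ in $N^{eq}$. It is a pregeometry under algebraic closure over $A$, and $\dim(Y\cap E)\le U(e/A)$ is finite. Thus $N^{eq}$ realizes $r|E$ if and only if $\dim(Y)>\dim(Y\cap E)$, and similarly for $E'$. Since $h$ maps $Y\cap E$ onto $Y\cap E'$, the two conditions are equivalent. As $c$ realizes $q$, the type $h(q)$ is realized.
\end{proof}

By $\omega$-stability, $S=\bigcup_nS_n(A)$ is countable. By the Claim and a back-and-forth argument, $N$ is determined over $A$ by the set $S_N\subseteq S$ of types it realizes. Let $\Gamma$ be the compact group of elementary permutations of $A$ that fix $C$ pointwise. The expansions of $N$ and $N'$ are isomorphic if and only if $\gamma S_N=S_{N'}$ for some $\gamma\in\Gamma$.

Each type in $S$ is the unique nonforking extension of its restriction to a finite subset of $A$. Hence $\Gamma$ acts continuously on $2^S$, and the orbit relation of a continuous action of a compact group is smooth \cite{Gao}. Finally, given a countable model of the expansion, the ways of identifying $A$ with its algebraic closure of $\emptyset$ are the branches of a finitely branching tree. Taking the leftmost branch makes $N\mapsto S_N$ Borel.
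\end{proof}

\begin{Corollary}\label{dichotomy}
Suppose $T$ is $\omega$-categorical and either is stable or has a stationary independence relation. If $T$ is superstable, then all of its expansions by finite relations are smooth. If not, then one of them is Borel complete.
\end{Corollary}

Next we show that finite relations cannot be replaced by constants in Theorem~\ref{main}. Let $V=\bigoplus_{m\in\omega}H_m$, where each $H_m$ is an infinite dimensional vector space over ${\mathbb F}_2$, and put $V_n=\bigoplus_{m\ge n}H_m$. Let $T_V=Th(V,+,0,V_n)_{n\in\omega}$. As the theory of an abelian group with named subgroups, $T_V$ is stable. It is not superstable, because each $V_{n+1}$ has infinite index in $V_n$.

\begin{Proposition}\label{filtered}
Every expansion of $T_V$ by countably many constants has a Borel isomorphism relation. In particular, none is Borel complete.
\end{Proposition}

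\begin{proof}
Let $N$ be a countable model of such an expansion, and let $B$ be the span of the constants. The compact space $\widehat B=\varprojlim B/(B\cap V_n)$ does not depend on $N$. Inside $N$, put $V_\infty=\bigcap_nV_n$ and $\overline B=\bigcap_n(B+V_n)$. Define a linear map $\phi:\overline B\to\widehat B$ by letting the $n$th coordinate of $\phi(x)$ be $B\cap(x+V_n)$. This coordinate is zero exactly when $x\in V_n$, so $\ker\phi=V_\infty$. We show that $N$ is determined by
$$\phi(\overline B),\qquad\dim V_\infty/(B\cap V_\infty),\qquad\dim(V_n+B)/(V_{n+1}+B)\quad(n\in\omega).$$

Write $\overline B=B\oplus Z\oplus Z'$, where $Z$ is a complement of $B\cap V_\infty$ in $V_\infty$, and $\phi$ maps $Z'$ isomorphically onto a chosen complement of $\phi(B)$ in $\phi(\overline B)$. This shows that the first two invariants determine $(\overline B,\phi)$ over $B$. So they determine $\overline B$ together with its subspaces $\overline B\cap V_n$.

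Let $V_n'$ be the image of $V_n$ in $N/\overline B$. Since $V_n+\overline B=V_n+B$, we have $\bigcap_nV_n'=0$. So if $F\subseteq N/\overline B$ is finite dimensional, then $F\cap V_n'=0$ for large $n$. We obtain a basis of $F$ by choosing, for each $n$, a basis of $F\cap V_n'$ modulo $F\cap V_{n+1}'$. Any such choice extends to any larger finite dimensional subspace. As $N$ is countable, this yields subspaces $F_m$ with $V_n'=\bigoplus_{m\ge n}F_m$ for all $n$. Lifting each $F_m$ into $V_m$ gives
$$N=\overline B\oplus\bigoplus_mF_m\qquad\hbox{and}\qquad V_n=(\overline B\cap V_n)\oplus\bigoplus_{m\ge n}F_m.$$
The dimensions of the $F_m$ are the remaining invariants.

The invariants consist of a countable subset of $\widehat B$ and a sequence of countable cardinals, all computed from $N$ in a Borel way. So isomorphism is Borel. Graph isomorphism is not Borel \cite{FS}, so the expansion is not Borel complete.
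\end{proof}

Neither hypothesis of Theorem~\ref{main} can simply be dropped.

Let $T$ be the theory of dense linear orders without endpoints, which is unstable. Here a finite relation is interdefinable with finitely many constants. A countable model with constants is determined by the order type of the set of realizations of each 1-type. Each such set is empty, a point, or a countable dense order with or without endpoints. So isomorphism is Borel in every expansion by finite relations, and some symmetry assumption is necessary.

Now let $T$ be the theory of independent unary predicates. It is superstable and not $\omega$-stable, and by \cite{LU} it has a Borel complete reduct. In an expansion by finite relations, the elements occurring in the new relations form the same structure in every model. A countable model is determined by how many other elements realize each 1-type of $T$, so isomorphism is again Borel. Thus `not superstable' cannot be weakened to `not $\omega$-stable'.

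We have not obtained a characterization of all theories with a Borel complete expansion by finite relations. Among superstable theories that are not $\omega$-categorical both behaviors occur, as the last example and the theories $T_h$ of \cite{LU} show. We do not know whether every superstable theory with OTOP has such an expansion, or whether every theory with the independence property does.

\end{document}
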